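\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A tilted secant ratio to choose delay times with an embedding guarantee for continuous systems under unknown noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce the \textit{tilted secant ratio (TSR)}, an explicit statistic for choosing delay times from one noisy scalar time series. We prove that, almost surely and for all sufficiently long records, it selects a candidate with the smallest worst-case noise amplification. The selected delay therefore gives an embedding whenever any candidate does. The noise may have any level and an unknown sub-Gaussian law, and may include coloured Gaussian noise of unknown spectrum. No mixing or hyperbolicity is assumed, and the cost is nearly linear in the length of the record. On smooth attractors that are sampled regularly enough, the statistic also identifies all embedding delays and the minimal embedding dimension. By contrast, the distance and projection measures of the \textit{redundance and irrelevance tradeoff exponent (RITE)} can select a delay that fails in every dimension.
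\end{abstract}

\section{INTRODUCTION}

The embedding theorems \cite{takens,syc} say that a generic delay reconstruction of high enough dimension is faithful, but they do not say which delay to use for a given record. The classical criteria take the first zero or minimum of the autocorrelation or of the \textit{average mutual information (AMI)} \cite{fraser}. Luo and Small \cite{luo} proposed \textit{RITE}, a correlation statistic of distances, projections and angles in the delay plane. Its stated aim is to guarantee an embedding. It costs $O(N)$ operations per delay for $N$ samples, and it was tested against white Gaussian noise of up to 12\%. The guarantee was not proved, and we shall see that it can fail.

A second group of criteria examines the reconstruction itself. Casdagli \textit{et al.} \cite{casdagli} measured its quality by \textit{noise amplification}, and Uzal \textit{et al.} \cite{uzal} turned this into a nearest-neighbour cost function. Continuity statistics \cite{pecora}, their combination with that cost function \cite{kraemer}, and persistent homology \cite{tan} can select non-uniform delays. The evidence for these methods is numerical. We know of no proof that any of them returns an embedding from noisy data.

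Rigorous results exist for neighbouring questions. Eftekhari \textit{et al.} \cite{eftekhari} give conditions for a stable embedding with a random observable, and Ng and Kutz \cite{ng} treat linear systems. These conditions are stated in terms of the underlying system. Otto and Rowley \cite{otto} select sensors by bounding ratios of secants between sampled states, and allow bounded errors in the samples. Most recently, \'Spiewak \cite{spiewak} analysed the \textit{false nearest neighbours} algorithm on clean data. For rapidly mixing systems and typical observables, it returns a dimension between that of the invariant measure and one more than that of the phase space. Such a dimension need not give an embedding, and noise is left untreated there.

From the statistical side, Gassiat \textit{et al.} \cite{gassiat} showed that deconvolution is possible with an unknown noise law. Capitao-Miniconi \textit{et al.} \cite{capitao} then estimated compact supports at the rate $1/\log N$, up to powers of $\log\log N$. They assume independent observations and noise that splits into two independent blocks, and they minimise a contrast over a prescribed class of analytic functions. A single orbit in coloured noise does not meet these assumptions.

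Here we give what is, to our knowledge, the first delay criterion proved to return an embedding, and an optimal one, from a noisy record. We borrow the objective from \cite{casdagli,otto}. From \cite{genovese,capitao} we borrow the estimation of a support by a level set of a truncated deconvolution estimator. The new step is to calibrate the noise by exponentially weighting the past of the series. Related ideas are the reading of a Gaussian variance from the growth of a Laplace transform \cite{matias}, and identification by conditioning on extreme observations \cite{yluo}.

Section 2 sets out the algorithm. Section 3 proves the guarantees, gives an example on which \textit{RITE} fails, and counts the cost. Section 4 concludes.

\section{THE ALGORITHM OF TSR}

We first fix the standard by which a delay is judged. Let $f$ advance the flow by one sampling time $\Delta$. Let $A$ be a compact set with more than one point and with $f(A)\subset A$, and let $h$ be the observable. We assume that $f$ and $h$ are Lipschitz on $A$. The data are
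\[
y_i=x_i+\varepsilon_i,\qquad x_i=h(f^iz_0),\qquad z_0\in A .
\]
For a finite set $S$ of nonnegative lags put $F_S(z)=(h(f^jz))_{j\in S}$. Delay $\tau$ and dimension $m$ correspond to $S=\{0,\tau,\dots,(m-1)\tau\}$, and non-uniform delays are equally allowed. We call $S$ an \textit{embedding} if $F_S$ is bi-Lipschitz on $A$. For smooth maps on a compact manifold $A$, this means that $F_S$ is a one-to-one immersion.

All candidates lie in a window $I=\{0,\dots,D-1\}$. We also fix a reference set $R\subset I$, by default $R=I$, and make three assumptions.
\begin{itemize}
\item[(A1)] $R$ is an embedding.
\item[(A2)] The orbit of $z_0$ visits each nonempty open subset of $A$ with positive lower frequency.
\item[(A3)] $\varepsilon_i=\xi_i+\eta_i$, where $\xi$ and $\eta$ are independent, centred, stationary sequences. The sequence $\xi$ is Gaussian with bounded spectral density. The sequence $\eta$ satisfies $\E e^{c\eta_0^2}<\infty$ for some $c>0$, and $(\eta_i)_{i\le0}$ is independent of $(\eta_i)_{i>g}$ for a known $g\ge0$.
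\end{itemize}
For $R=I$, (A1) holds as soon as any candidate is an embedding. It holds generically when $D$ exceeds twice the dimension of a compact phase manifold \cite{takens}. By the ergodic theorem, (A2) holds for almost every $z_0$ if $A$ is the support of an $f$-ergodic measure. In (A3) either part may vanish, and only $g$ is given to the algorithm. White noise has $g=0$.

The worst-case noise amplification of $S$ is
\begin{equation}
\Lambda(S)=\sup_{z\ne z'\in A}\frac{|F_R(z)-F_R(z')|}{|F_S(z)-F_S(z')|}\in(0,\infty], \label{Lambda}
\end{equation}
where $|\cdot|$ is the Euclidean norm. It is the smallest Lipschitz constant of a map that recovers the reference block from the delay vector. By (A1), \textit{$S$ is an embedding if and only if $\Lambda(S)<\infty$}.

This quantity penalises both redundance and irrelevance. To see this, fix $m$ and take $a\ne a'$ in $A$ with $h(a)=h(a')$. If the continuous signal has slope at most $b$, the delay vectors of $a$ and $a'$ differ by at most $2bm^{3/2}\tau\Delta$. So $\Lambda$ is large when $\tau\Delta$ is small. Next suppose that $A$ carries a fully supported measure that is mixing of all orders, and fix a ball of radius $\delta$ in $A$. For all large $\tau$ there are points within $\delta$ of $a$ and of $a'$ whose images under $f^\tau,\dots,f^{(m-1)\tau}$ all lie in that ball. Their delay vectors differ by $O(\delta)$, so $\Lambda\to\infty$ as $\tau\to\infty$.

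We cannot evaluate (\ref{Lambda}) directly on the data, because noise fills all directions of the delay space. The remedy is to weight each window by an exponential function of an earlier window. For a suitable exponent, the weight concentrates on times when the clean earlier window is near one extreme point of the attractor. Determinism then fixes the clean present window as well. What still fluctuates under the weights is the noise, which can therefore be measured and divided out.

Define the present and past windows
\[
Y_i=(y_{i+j})_{j\in I},\qquad Z_i=Y_{i-D-g},
\]
and let $U_i$ and $W_i$ be their clean counterparts. These lie in $K=F_I(A)$. Write $\av{\cdot}$ for the average over $i=D+g,\dots,D+g+N-1$, and set
\[
\hat M(t,s)=\av{e^{t\cdot Y+s\cdot Z}}.
\]
The parameters depend only on $N$ and $D$:
\begin{equation}
\ell=\lceil\log\log N\rceil,\quad n=\Big\lceil\frac{(\log N)^{1/4}}{\ell}\Big\rceil,\quad H=\frac n\ell,\quad \Omega=2DH,\quad r=\frac{\ell^2}{H},\quad \theta=\ell^{-\ell/2}. \label{par}
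\end{equation}
Thus $r\sim(\log\log N)^4(\log N)^{-1/4}$, and $\theta$ decays faster than every power of $\log N$.

\textit{Step 1: choose the tilt.} Let $e_j$ be the coordinate vectors. Choose $\hat s$ in the grid $\mathcal G=\{nq:q\in\mathbb Z^D,\ |q|_\infty\le n\ell\}$ to minimise
\[
\hat V(s)=\sum_{j\in I}\log\frac{\hat M(\Omega e_j,s)\,\hat M(-\Omega e_j,s)}{\hat M(0,s)^2}.
\]

\textit{Step 2: divide out the noise.} Put $\hat a=\av{Ye^{\hat s\cdot Z}}/\av{e^{\hat s\cdot Z}}$. Let $\hat\Psi(t)$ be the Taylor polynomial of total degree $n$, at $t=0$, of
\begin{equation}
e^{t\cdot\hat a}\,\frac{\hat M(t,0)\,\hat M(0,\hat s)}{\hat M(t,\hat s)}. \label{ratio}
\end{equation}

\textit{Step 3: locate the attractor.} With $\operatorname{sinc}w=(\sin w)/w$, put
\[
\psi(v)=\prod_{j\in I}\operatorname{sinc}^{2\ell}\Big(\frac{Hv_j}{2\ell}\Big),\qquad \hat p=\hat\Psi(-\nabla)\psi,
\]
\[
\hat K=\{v\in\theta^2\mathbb Z^D:\ |v|_\infty\le\ell,\ \hat p(v)\ge\theta\}.
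\]

\textit{Step 4: compare secants.} Let $v_S$ denote the coordinates of $v$ in $S$. The \textit{TSR} of $S$ is
\begin{equation}
\hat\Lambda(S)=\max_{v,v'\in\hat K}\frac{(|v_R-v'_R|-2r)_+}{|v_S-v'_S|+2r}, \label{tsr}
\end{equation}
with value $0$ if $\hat K$ is empty. From a given family of candidates, such as all delays at a fixed dimension, we choose the one with the smallest \textit{TSR}.

\section{ANALYTICAL RESULTS}

\begin{theorem}\label{main}
Assume (A1)--(A3). With probability one, for every $S\subset I$,
\[
\hat\Lambda(S)\le\Lambda(S)\ \text{ for all large }N,\qquad \hat\Lambda(S)\to\Lambda(S)\ \text{ as }N\to\infty,
\]
including when $\Lambda(S)=\infty$. Consequently, for all large $N$:
\begin{itemize}
\item[(a)] the chosen candidate minimises $\Lambda$ exactly, and is an embedding if any candidate is;
\item[(b)] for a fixed tolerance $T<\infty$, the sets $S$ with $\hat\Lambda(S)\le T$ are exactly those with $\Lambda(S)\le T$.
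\end{itemize}
\end{theorem}

A rate requires that no part of the attractor be visited too rarely.
\begin{itemize}
\item[(A4)] For some $d$ and all large $N$, every ball of radius $(\log N)^{-1/4}$ centred in $K$ contains at least a fraction $(\log N)^{-d}$ of the $U_i$.
\end{itemize}
For example, suppose that an invariant measure gives mass at least $c\rho^{d'}$ to every small ball of radius $\rho$ in $A$, and that the empirical measure converges to it at a polynomial rate in Wasserstein distance. Testing against a tent function then gives (A4). The algorithm does not use $d$.

\begin{theorem}\label{rate}
Assume (A1)--(A4). With probability one, the following hold for all large $N$ and all $S\subset I$.
\begin{itemize}
\item[(a)] For all $u,u'\in K$,
\begin{equation}
|u_R-u'_R|\le\hat\Lambda(S)\,|u_S-u'_S|+6(1+\hat\Lambda(S))\,r. \label{cert}
\end{equation}
\item[(b)] The test $\hat\Lambda(S)\le\ell$ accepts every embedding, and rejects every $S$ for which $F_S$ is not one-to-one.
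\item[(c)] If $A$ is a compact $C^2$ manifold of positive dimension without boundary, and $f,h$ are $C^2$, then
\[
0\le\frac1{\hat\Lambda(S)}-\frac1{\Lambda(S)}\le C\sqrt r .
\]
The test then accepts exactly the embeddings. In particular, it finds the minimal embedding dimension among the candidates.
\end{itemize}
\end{theorem}

The proofs use four lemmas. Constants $C$ and terms $o(\cdot)$ may depend on the system, the noise law, $D$ and $g$. Put $B=\max_A|h|$ and $\lambda=n^2\ell$, so that $|s|_\infty\le\lambda$ on $\mathcal G$. By (\ref{par}),
\begin{equation}
\lambda^2=o(\log N),\qquad n\lambda=o(\log N),\qquad n\log H=o(\log N). \label{small}
\end{equation}
The orbit is held fixed throughout, so $\E$ averages only over the noise. This is why no mixing is needed.

\begin{lemma}\label{sampling}
Let $\mathcal E_N$ be the event that all the averages
\[
\av{Y^\alpha e^{t\cdot Y+s\cdot Z}},\qquad |\alpha|\le n,\quad t\in\{0,\pm\Omega e_j\},\quad s\in\mathcal G,
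\]
are within $N^{-1/5}$ of their expectations. Then $\mathcal E_N$ fails with probability at most $N^{-6/5+o(1)}$. Hence, almost surely, it holds for all large $N$.
\end{lemma}

\begin{proof}
Let $a_i$ be the summand of one such average. Both $a_i$ and its gradient in the noise variables are bounded by $\exp(C\lambda(1+|Y_i|+|Z_i|))$. Their fourth moments are therefore at most $e^{C\lambda^2}=N^{o(1)}$.

Given $\xi$, the $a_i$ split into $2D+2g$ classes, each consisting of independent terms. For independent centred variables $b_1,\dots,b_q$ we have $\E(\sum b_i)^4\le3q\sum\E b_i^4$. So, with $Q(\xi)=\E[\av a\mid\xi]$,
\[
\E(\av a-Q)^4\le N^{-2+o(1)}.
\]
The Maurey--Pisier inequality \cite{pisier} states that a smooth function $Q$ of a Gaussian vector with covariance $\Sigma$ satisfies $\E(Q-\E Q)^4\le C\|\Sigma\|^2\,\E|\nabla Q|^4$, with an absolute constant. Here $\|\Sigma\|$ is bounded because the spectral density is bounded. Each noise variable enters at most $2D$ summands, so $|\nabla\av a|^2\le(2D/N)\av{|\nabla a|^2}$. Jensen's inequality then gives $\E(Q-\E Q)^4\le N^{-2+o(1)}$.

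By Markov's inequality, each average deviates by more than $N^{-1/5}$ with probability at most $N^{-6/5+o(1)}$. There are $N^{o(1)}$ averages, and the Borel--Cantelli lemma applies.
\end{proof}

From now on we work on $\mathcal E_N$, with $N$ large. Let $\nu(t)$ be the moment generating function of the noise in one window. Let $\Gamma$ be the cross-covariance matrix of $\xi$ between the present and past windows. The $\eta$-parts of the two windows are independent, so
\begin{equation}
M(t,s):=\E\hat M(t,s)=\nu(t)\,\nu(s)\,e^{t\cdot\Gamma s}\av{e^{t\cdot U+s\cdot W}}. \label{factor}
\end{equation}
Write $E_s$ and $P_s$ for expectation and probability when the index $i$ is drawn with weight proportional to $e^{s\cdot W_i}$. Primes denote an independent draw. Define
\[
\kappa=U-E_{\hat s}U,\qquad k(t)=E_{\hat s}\,e^{t\cdot\kappa}.
\]
The next lemma says that the chosen tilt nearly fixes the clean window.

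\begin{lemma}\label{tilt}
We have $|k(t)-1|\le\frac12$ for all complex $t$ with $|t|_\infty\le2H$, and $P_{\hat s}(|\kappa|>r)=o(\theta)$.
\end{lemma}

\begin{proof}
Since the noise is centred, Jensen's inequality gives $M(t,s)\ge e^{-C\lambda}$ at the arguments used in Step 1. Replacing $\hat M$ by $M$ thus changes $\hat V$ by at most $N^{-1/5+o(1)}$. After this replacement the terms with $\nu(s)$ and $\Gamma$ cancel, by (\ref{factor}). What remains is a constant independent of $s$, plus
\[
J(s)=\sum_j\log E_s\cosh\big(\Omega(U_j-U'_j)\big).
\]
Hence $J(\hat s)\le\min_{\mathcal G}J+o(1/\ell)$.

To bound the minimum, let $\Phi(s)=\log\av{e^{s\cdot W}}$, whose partial derivatives are bounded by $B$. Its second differences are
\[
\delta_j(s)=\Phi(s+ne_j)+\Phi(s-ne_j)-2\Phi(s)=\log E_s\cosh\big(n(W_j-W'_j)\big)\ge0 .
\]
Along a line of $\mathcal G$ in direction $j$, the sum of $\delta_j$ telescopes and is at most $2nB$. The line has $2n\ell+1$ points, so the mean of $\delta_j$ over $\mathcal G$ is at most $B/\ell$. Some $s^*\in\mathcal G$ therefore has $\sum_j\delta_j(s^*)\le DB/\ell$.

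By (A1), $F_I$ is bi-Lipschitz. So $U_i=G(W_i)$, where $G=F_I\circ f^{D+g}\circ F_I^{-1}$ has a finite Lipschitz constant $L$ in the maximum norm. For large $N$ we have $\Omega L=2DLn/\ell\le n$. Consequently
\[
\cosh\big(\Omega(U_j-U'_j)\big)-1\le\sum_q\big[\cosh\big(n(W_q-W'_q)\big)-1\big].
\]
This gives $J(s^*)\le C/\ell$, and hence $J(\hat s)\le C/\ell$. The terms of $J$ are nonnegative, so Jensen's inequality in $U'$ yields
\begin{equation}
\sum_jE_{\hat s}[\cosh(\Omega\kappa_j)-1]\le C/\ell. \label{cosh}
\end{equation}

If $|t|_\infty\le2H$, then $|t\cdot\kappa|\le\Omega|\kappa|_\infty$. Also $E_{\hat s}\kappa=0$, and $|e^w-1-w|\le2(\cosh|w|-1)$ for complex $w$. So (\ref{cosh}) gives $|k(t)-1|\le C/\ell$. Finally, $|\kappa|>r$ implies $\Omega|\kappa|_\infty>2\ell^2$. By (\ref{cosh}) and Markov's inequality, this has probability at most $Ce^{-2\ell^2}=o(\theta)$.
\end{proof}

Now replace $\hat M$ by $M$ in (\ref{ratio}), and in $\hat a=\nabla_t\log\hat M(0,\hat s)$. By (\ref{factor}), $\hat a$ becomes $\Gamma\hat s+E_{\hat s}U$, and the whole expression becomes
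\begin{equation}
\Psi(t)=\frac{\av{e^{t\cdot U}}}{k(t)}. \label{Psi}
\end{equation}
The noise has cancelled exactly, whatever its level or colour.

\begin{lemma}\label{taylor}
Uniformly over complex $t$ with $|t|_\infty\le H$, we have $|\hat\Psi(t)-\Psi(t)|=o(\theta)$.
\end{lemma}

\begin{proof}
We work with polynomials modulo terms of degree above $n$. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients, which is a submultiplicative norm. Let $\hat T_s$ and $T_s$ be the truncations of $\hat M(t,s)/\hat M(0,s)$ and $M(t,s)/M(0,s)$. The latter function is $\nu(t)e^{t\cdot\Gamma s}E_se^{t\cdot U}$, so $\|T_s\|\le e^{C\lambda}$. Lemma \ref{sampling} and $M(0,s)\ge e^{-C\lambda}$ then give $\|\hat T_s-T_s\|\le N^{-1/5+o(1)}$, uniformly on $\mathcal G$.

In this algebra,
\[
\hat\Psi=\hat T_0\sum_{q=0}^n\frac{(t\cdot\hat a)^q}{q!}\sum_{q'=0}^n(1-\hat T_{\hat s})^{q'},
\]
where $t\cdot\hat a$ is the linear part of $\hat T_{\hat s}$. This is a sum of $(n+1)^2$ products, each with at most $2n+1$ factors of norm at most $e^{C\lambda}$. Replacing the $\hat T$'s by $T$'s one factor at a time changes it by at most $e^{Cn\lambda}N^{-1/5+o(1)}$ in norm. The result is the Taylor polynomial of $\Psi$. Evaluation at $|t|_\infty\le H$ costs a factor of at most $H^n$. By (\ref{small}), the error is still $N^{-1/5+o(1)}$.

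By Lemma \ref{tilt}, $\Psi$ is analytic and bounded by $2e^{2DBH}$ on $|t|_\infty\le2H$. Apply Cauchy's estimate to $\zeta\mapsto\Psi(\zeta t)$ on $|\zeta|\le2$. The Taylor remainder is at most $2^{1-n}e^{2DBH}$. Since $n=\ell H$, this is at most $e^{-n/2}=o(\theta)$.
\end{proof}

\begin{lemma}\label{support}
(i) Every point of $\hat K$ is within $r$ of $K$.

(ii) If $v\in K$ and the ball of radius $1/H$ about $v$ contains a fraction at least $8\theta$ of the $U_i$, then $\hat K$ has a point within $2r$ of $v$.
\end{lemma}

\begin{proof}
Let $b_1$ be the density of a sum of $2\ell$ independent variables, each uniform on $[-H/2\ell,H/2\ell]$. Put $b(t)=\prod_jb_1(t_j)$. This is a symmetric probability density on $[-H,H]^D$ with characteristic function $\psi$. Therefore
\[
\hat p(v)=\int\hat\Psi(\ii t)\,e^{-\ii t\cdot v}\,b(t)\,dt .
\]
Define $p$ by the same integral with $\Psi$ in place of $\hat\Psi$. It is real, and Lemmas \ref{tilt} and \ref{taylor} give
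\[
\sup|\hat p-p|=o(\theta),\qquad |p|\le2,\qquad |\nabla p|\le CH .
\]

(i) By (\ref{Psi}), $p(v)=\av{\chi(U-v)}$, where $\chi(u)=\int e^{\ii t\cdot u}\,b(t)\,k(\ii t)^{-1}\,dt$. The derivative of each uniform density is a measure of total variation $2\ell/H$. Hence $\|b_1^{(q)}\|_{L^1}\le(2\ell/H)^q$ for $q\le\ell$. On the support of $b$, Cauchy's estimate and Lemma \ref{tilt} give
\[
|\partial_j^q\,k(\ii t)^{-1}|\le2\,q!\,H^{-q}\le2(\ell/H)^q\qquad(q\le\ell).
\]
Integrate by parts $\ell$ times in the coordinate where $|u_j|$ is largest. There are no boundary terms, since $b_1$ is compactly supported and of class $C^{2\ell-2}$. Leibniz's rule yields
\[
|\chi(u)|\le2\Big(\frac{3\ell}{H|u|_\infty}\Big)^{\ell}.
\]
If $v$ is at distance at least $r$ from $K$, then $|p(v)|\le2(3\sqrt D/\ell)^\ell=o(\theta)$. So $v\notin\hat K$.

(ii) Averaging $p(v-\kappa)$ over $\kappa$ multiplies the integrand by $k(\ii t)$, so
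\[
E_{\hat s}\,p(v-\kappa)=\av{\psi(U-v)}.
\]
We have $\psi\ge0$ everywhere, and $\psi(u)\ge1-H^2|u|^2/(12\ell)\ge\frac12$ for $|u|\le1/H$. The right side is thus at least $4\theta$. By Lemma \ref{tilt}, the event $|\kappa|>r$ contributes $o(\theta)$ to the left side. Hence $p(v')\ge3\theta$ for some $v'$ within $r$ of $v$. The point $v''$ of $\theta^2\mathbb Z^D$ nearest to $v'$ satisfies
\[
\hat p(v'')\ge3\theta-CH\theta^2-o(\theta)\ge\theta .
\]
For large $N$ it also satisfies $|v''-v|\le2r$ and $|v''|_\infty\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\Lambda(S)<\infty$, since otherwise the upper bound is trivial. Given $v,v'\in\hat K$, choose $u,u'\in K$ within $r$ of them by Lemma \ref{support}(i). Then
\[
|v_R-v'_R|-2r\le|u_R-u'_R|\le\Lambda(S)|u_S-u'_S|\le\Lambda(S)(|v_S-v'_S|+2r),
\]
so $\hat\Lambda(S)\le\Lambda(S)$.

For the lower bound, fix $u\in K$ and $\delta>0$. By (A2), the part of $K$ within $\delta$ of $u$ contains a fraction at least $c(u,\delta)>0$ of the $U_i$, for all large $N$. Cover it by $O(H^D)$ balls of radius $1/H$ centred in it. Since $\theta H^D\to0$, one of these balls contains a fraction at least $8\theta$. By Lemma \ref{support}(ii), $\hat K$ has a point within $\delta+2r$ of $u$. Hence the distance from $u$ to $\hat K$ tends to zero.

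Apply this to two distinct points $u,u'\in K$. By (\ref{tsr}),
\[
\liminf\hat\Lambda(S)\ge\frac{|u_R-u'_R|}{|u_S-u'_S|},
\]
where the right side is infinite if the denominator vanishes. Taking the supremum over pairs proves convergence.

There are finitely many sets $S$. If $\Lambda(S)>\Lambda(S^*)$, then eventually $\hat\Lambda(S)>\Lambda(S^*)\ge\hat\Lambda(S^*)$, which proves (a). The same argument with $T$ in place of $\Lambda(S^*)$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
(a) For large $N$ we have $(\log N)^{-1/4}\le1/H$ and $(\log N)^{-d}\ge8\theta$. By (A4) and Lemma \ref{support}(ii), any $u,u'\in K$ have points $v,v'\in\hat K$ within $2r$ of them. Hence
\[
|u_R-u'_R|\le|v_R-v'_R|+4r\le\hat\Lambda(S)(|v_S-v'_S|+2r)+6r\le\hat\Lambda(S)(|u_S-u'_S|+6r)+6r .
\]

(b) An embedding eventually has $\hat\Lambda(S)\le\Lambda(S)\le\ell$. If $F_S$ identifies two distinct points, then (\ref{cert}) gives $1+\hat\Lambda(S)\ge c/r$ for some $c>0$, and $\ell r\to0$.

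(c) Here $K$ is a compact $C^2$ submanifold of $\mathbb R^D$. Near each of its points it is a graph over the tangent space, with uniform $C^2$ bounds. Let $e$ be the unit direction of a secant from $u\in K$. If the secant is shorter than $\sqrt r$, then $e$ is within $C\sqrt r$ of a unit tangent vector $e'$ at $u$, and $K$ contains a point within $Cr$ of $u+\sqrt r\,e'$. In every case, therefore, some secant of length at least $\sqrt r/2$ has direction within $C\sqrt r$ of $e$.

By (A1), $|e_R|$ is bounded below over all unit secant directions. Apply (\ref{cert}) to the long secant, and divide by $\hat\Lambda(S)$ times the length of its $R$-part. This gives
\[
\frac1{\hat\Lambda(S)}\le\frac{|e_S|}{|e_R|}+C\Big(1+\frac1{\hat\Lambda(S)}\Big)\sqrt r .
\]
By Theorem \ref{main}, $1/\hat\Lambda(S)$ is eventually bounded and at least $1/\Lambda(S)$. Taking the infimum over $e$ proves the estimate. If $S$ is not an embedding, it follows that $\hat\Lambda(S)\ge1/(C\sqrt r)>\ell$.
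\end{proof}

When the noise is purely Gaussian, we may take $Z_i=Y_i$. Then (\ref{factor}) still holds, and $G$ is the identity. Lemmas \ref{sampling}--\ref{support} and the convergence of $\hat\Lambda$ then hold without (A1), with (\ref{Lambda}) taken over pairs whose numerator is nonzero.

We next compare with \textit{RITE}. Its distance and projection measures \cite{luo} form the series $w_i=|x_{i+\tau}-x_i|$ or $w_i=|x_{i+\tau}+x_i|$ from the standardised signal. They take the first local minimum in $\tau$ of
\[
\frac{\av{w_iw_{i+\tau}}}{\av{w_i^2}+\av{w_i}^2}.
\]
Two uncoupled harmonic oscillators defeat both measures, even with an infinite clean record.

\begin{proposition}\label{fail}
Let $0<\omega<\pi/3$ with $\omega/\pi$ irrational, and let $\tau_0\ge2$ be the integer nearest to $\pi/(2\omega)$. Put
\[
x_i=\cos(\omega i)+\beta\cos(\pi i/\tau_0).
\]
For every sufficiently small $\beta>0$, both measures select $\tau_0$. This delay is not an embedding in any dimension. Every delay that is not a multiple of $\tau_0$ is an embedding in dimension $4$.
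\end{proposition}

\begin{proof}
The signal has mean zero and the statistic is scale invariant, so standardisation has no effect. For $\beta=0$, equidistribution shows that both measures equal $c(\omega\tau)/(\frac12+\frac4{\pi^2})$, where
\[
c(a)=\frac1\pi\int_0^\pi|\sin\varphi\,\sin(\varphi+a)|\,d\varphi=\frac{(\frac\pi2-a)\cos a+\sin a}{\pi}\qquad(0\le a\le\pi).
\]
This function is symmetric about $\pi/2$ and strictly decreasing on $[0,\pi/2]$. Also $\omega(\tau_0+1)<\pi$, and $\pi/(2\omega)$ is not a half-integer. So both measures decrease strictly up to $\tau_0$ and increase strictly at $\tau_0+1$. By continuity, these finitely many strict inequalities persist for small $\beta$.

The state is a pair of phases $(\varphi_1,\varphi_2)$, and the sampled orbit is equidistributed in $A=(\mathbb R/2\pi\mathbb Z)\times((\pi/\tau_0)\mathbb Z/2\pi\mathbb Z)$. The coordinate at lag $q\tau_0$ is
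\[
\cos(\varphi_1+q\omega\tau_0)+\beta(-1)^q\cos\varphi_2 .
\]
For all $q$, it takes the same value at the distinct states $(\varphi_1,\pm\pi/\tau_0)$.

If $\tau_0$ does not divide $\tau$, the four numbers $e^{\pm\ii\omega\tau}$ and $e^{\pm\ii\pi\tau/\tau_0}$ are distinct. Their Vandermonde matrix is invertible. The four-dimensional delay vector is therefore an injective linear image of $(e^{\ii\varphi_1},\beta e^{\ii\varphi_2})$.
\end{proof}

This system satisfies (A2), and it satisfies (A1) with $R=\{0,1,2,3\}$. So, among candidates with $m=4$ that include $\tau=1$, \textit{TSR} eventually chooses an embedding under any noise allowed by (A3). The same construction defeats any criterion, including a binned \textit{AMI}, whose choice $\tau_0\ge2$ for the pure cosine is unchanged by uniformly small perturbations of the signal.

Finally we count the cost, treating elementary functions as unit operations. Steps 1 and 2 need $O((\log N)^{D/4})$ averages, which are computed once for all candidates. The lattice in Step 3 has $\exp(O(\ell\log\ell))$ points, so the remaining work is $N^{o(1)}$. The total is $O(N(\log N)^{D/4})$. For fixed $D$ it can be reduced to $O(N)$, the order of \textit{RITE}, by using only the first $N/(\log N)^{D/4}$ samples. Both theorems still apply, and $r$ changes by a factor $1+o(1)$.

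\section{CONCLUSION}

\textit{RITE} was proposed as a fast, noise-resistant way to obtain an embedding. The \textit{TSR} criterion provably achieves this aim. From one orbit, with white or coloured noise of unknown law and any level, it eventually selects the candidate that amplifies errors least. On smooth attractors satisfying (A4), it also decides exactly which delays and dimensions give embeddings.

The guarantees are asymptotic. The parameters (\ref{par}) were chosen for the proof, and they make $r$ small only for extremely long records. The cost grows exponentially with the window length $D$. We report no numerical experiments and make no claim about performance on short series. We also do not claim that the resolution $r$ is optimal: it is coarser than the rate obtained in \cite{capitao} for independent observations with blockwise independent noise. Heavy-tailed noise is not covered. On a fractal attractor Theorem \ref{main} applies in full, but the test of Theorem \ref{rate}(b) may accept a one-to-one delay map whose inverse is not Lipschitz.

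\end{document}
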